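\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\def\Nu{{\rm N}}
\def\Tau{{\rm T}}

\begin{document}

\title{Fibered Orbifolds and Betti Numbers of Flat Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gromov conjectured that the Betti numbers, over any field, of a closed $n$-manifold of nonnegative curvature have sum at most $2^n$. We prove the conjecture for closed flat manifolds of every dimension whose holonomy group lies in a class of finite groups that includes all subgroups of direct products of abelian groups, dihedral groups, and groups ${\rm PSL}(2,q)$. For these manifolds the $i$th Betti number modulo 2 is at most $\binom{n}{i}$. With no hypothesis on the holonomy, we prove the bound $2^{3n/2}$ over every field, for all closed flat and almost flat $n$-manifolds. The proofs combine geometric fibrations with an inequality between the Betti numbers of a space and those of its double covers.
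\end{abstract}

\maketitle

\section{Introduction}

An isometry $x\mapsto a+Ax$ of Euclidean space $E^n$ will be denoted by $a+A$. A {\it space group} is a discrete cocompact group $\Gamma$ of isometries of $E^n$, and its {\it point group} is the finite group $\Pi=\{A: a+A\in\Gamma\}$. The closed flat $n$-manifolds are the orbit spaces $M=E^n/\Gamma$ with $\Gamma$ torsion-free, and then $\Pi$ is the holonomy group of $M$.

Gromov \cite{G} bounded the sum of the Betti numbers, over any field $K$, of a closed $n$-manifold of nonnegative sectional curvature in terms of $n$ alone. He conjectured that the best bound is the value $2^n$ given by the torus. Abresch \cite{A} obtained a bound of the form $\exp(Cn^3)$.

Let $M$ be flat. If the characteristic of $K$ does not divide $|\Pi|$, then $H^*(M;K)$ embeds in the cohomology of a torus that covers $M$, and the conjecture is immediate. In the other characteristics the cohomology of $\Pi$ contributes, and this argument fails. Davis and L\"uck \cite{D-L} computed the cohomology of the space groups whose point group has prime order and fixes no nonzero vector. For bounds on modular cohomology in terms of rank, see Guralnick and Tiep \cite{G-T} and Symonds \cite{Sy}; for quotients by finite groups, see Kapon and Slutsky \cite{K-S}. We know of no published bound of the form $C^n$ that holds for all flat manifolds.

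Let $C_k$ be the cyclic group of order $k$, and let $D_8$ and $Q_8$ be the dihedral and quaternion groups of order 8.

\vspace{.15in}
\noindent{\bf Definition:}
A finite $p$-group is {\it admissible} if each of its subgroups either has a cyclic commutator subgroup or maps homomorphically onto $C_{p^2}$ or $D_8$.
\vspace{.15in}

We prove that a closed flat $n$-manifold satisfies Gromov's conjecture in characteristic $p$ if the Sylow $p$-subgroups of its holonomy group are admissible, and that for $p=2$ its $i$th Betti number is then at most $\binom ni$ (Theorem 1). There is no restriction on the dimension, the lattice, or the holonomy representation. Examples of such holonomy groups are given in \S 6. We also prove the bound $2^{3n/2}$, over every field, for every closed aspherical $n$-manifold with virtually polycyclic fundamental group (Theorem 3). We do not obtain the sharp bound $2^n$ for all holonomy groups.

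The proofs use two reductions. The first lowers the dimension by means of the geometric fibrations of Ratcliffe and Tschantz \cite{R-T}. It needs a base orbifold with a very small point group. The second lowers the order of the holonomy group without lowering the Betti numbers. Modulo 2, it rests on a consequence of the Gysin sequence: if two classes of degree one have product zero, then each Betti number is at most the average of its values on the two corresponding double covers. Induction on a $p$-group by means of a vanishing product of cohomology classes goes back to Serre \cite{S1}.

\section{Finite Coverings}

We fix a prime $p$, and take cohomology with coefficients in $\F_p$. Throughout, $\Gamma$ is a torsion-free virtually polycyclic group, for instance a torsion-free space group, and $h(\Gamma)$ is its Hirsch length. Every subgroup of $\Gamma$ is of the same kind, and $H^*(\Gamma)$ is finite dimensional. Define
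$$b_i(\Gamma)=\dim H^i(\Gamma),\qquad P_\Gamma(t)=\sum_i b_i(\Gamma)t^i,\qquad b(\Gamma)=P_\Gamma(1).$$
An inequality $\leq$ between power series in $t$ is meant coefficientwise. We refer to Brown \cite{B} for standard facts about group cohomology.

\begin{lemma}
Let $\Gamma_1$ be a subgroup of finite index in $\Gamma$.
\begin{enumerate}
\item If the index is prime to $p$, then $P_\Gamma\leq P_{\Gamma_1}$.
\item If $\Gamma_1$ is normal of index $p$, then $P_\Gamma\leq (1-t)^{-1}P_{\Gamma_1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the transfer shows that restriction is injective. For an $\F_p[C_p]$-module $W$, each group $H^s(C_p;W)$ is a subquotient of $W$. Hence (2) follows from the Lyndon--Hochschild--Serre spectral sequence.
\end{proof}

The next two lemmas remove the factor $(1-t)^{-1}$ in certain cases.

\begin{lemma}
Let $p=2$, and let $x,y\in H^1(\Gamma)={\rm Hom}(\Gamma,\F_2)$ be nonzero classes, possibly equal, with kernels $\Gamma_1$ and $\Gamma_2$. If $xy=0$, then
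$$2P_\Gamma\leq P_{\Gamma_1}+P_{\Gamma_2}.$$
If $\Gamma$ maps onto $C_4$ or $D_8$, then there are such classes for which $\Gamma_1$ and $\Gamma_2$ are the preimages of subgroups of index $2$ in that quotient.
\end{lemma}
\begin{proof}
Write $b_i=b_i(\Gamma)$, and let $r_i(x)$ be the rank of multiplication by $x$ from $H^i(\Gamma)$ to $H^{i+1}(\Gamma)$. The Gysin sequence
$$H^{i-1}(\Gamma)\ {\buildrel x\over\longrightarrow}\ H^i(\Gamma)\longrightarrow H^i(\Gamma_1)\longrightarrow H^i(\Gamma)\ {\buildrel x\over\longrightarrow}\ H^{i+1}(\Gamma)$$
and the corresponding sequence for $y$ give
$$b_i(\Gamma_1)=2b_i-r_{i-1}(x)-r_i(x),\qquad b_i(\Gamma_2)=2b_i-r_{i-1}(y)-r_i(y).$$
Multiplication by $y$ annihilates $xH^{i-1}(\Gamma)$, and so $r_{i-1}(x)+r_i(y)\leq b_i$. Likewise $r_{i-1}(y)+r_i(x)\leq b_i$. Therefore $b_i(\Gamma_1)+b_i(\Gamma_2)\geq 2b_i$.

The central extension $C_4\to C_2$ has class $x^2$, where $x$ generates $H^1(C_2)$. The central extension $D_8\to C_2\times C_2$ has class $xy$ for a basis $x,y$ of $H^1(C_2\times C_2)$. The class of an extension inflates to zero on the extension group, and inflation is injective in degree one. This proves the last statement.
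\end{proof}

\begin{lemma}
Suppose $\Gamma$ maps onto $C_{p^2}$, and let $\Gamma_1$ be the preimage of the subgroup of index $p$. Then $b(\Gamma)\leq b(\Gamma_1)$.
\end{lemma}
\begin{proof}
Let $g$ generate $\Gamma/\Gamma_1$, let $R=\F_p[\Gamma/\Gamma_1]$, and let $\mathcal R$ be the complex $g-1:R\to R$ in degrees 0 and 1. Both cohomology modules of $\mathcal R$ are $\F_p$. The class in $H^2(\Gamma)$ of the exact sequence
$$0\to\F_p\to R\to R\to\F_p\to 0$$
is inflated from $H^2(C_p)$. The latter group is spanned by the class of the extension $C_{p^2}\to C_p$, and so it inflates to zero. Hence $\mathcal R$ is isomorphic to $\F_p\oplus\F_p[-1]$ in the derived category of $\F_p[\Gamma]$-modules, and $H^*(\Gamma;\mathcal R)$ has dimension $2b(\Gamma)$. This dimension is at most $2\dim H^*(\Gamma;R)$, which equals $2b(\Gamma_1)$ by Shapiro's lemma.
\end{proof}

\section{Fibrations over Orbifolds with Small Point Group}

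We first recall the construction of geometric fibrations in \cite[\S\S 2--3]{R-T}. Let $\Delta$ be an $m$-dimensional space group with point group $\Pi$ and lattice $L=\{a:a+I\in\Delta\}$. Let $V$ be a $\Pi$-invariant subspace of $E^m$ spanned by vectors of $L$. The kernel $\Nu$ of the action of $\Delta$ on $E^m/V$ acts on each coset of $V$ as a space group, and $\Delta/\Nu$ acts on $E^m/V$ as a space group. The stabilizer of a coset $V+x$ contains $\Nu$ with finite index, and so it also induces a space group on $V+x$. The orbit spaces of these stabilizers are the fibers of the projection
$$E^m/\Delta\to(E^m/V)/(\Delta/\Nu).$$
If $\Delta$ is torsion-free, the stabilizer of $V+x$ acts freely on $V+x$, and so it is itself a torsion-free space group.

We call a $d$-dimensional space group {\it basic}, for the prime $p$, if either $d=1$ and its point group is a $p$-group, or $d=p-1$ and its point group has order $p$. In the second case, a generator of the point group has all the primitive $p$th roots of unity as eigenvalues, and so it fixes no nonzero vector.

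\begin{lemma}
Let $\Delta$ be an $m$-dimensional space group whose point group $\Pi$ is a $p$-group. Suppose that $[\Pi,\Pi]$ fixes a nonzero vector and that $\Pi$ does not map onto $C_{p^2}$. Then $V$ can be chosen so that $\Delta/\Nu$ is basic.
\end{lemma}
\begin{proof}
The vectors of $\Q\otimes L$ fixed by $[\Pi,\Pi]$ form a nonzero $\Q[\Pi]$-submodule. Let $U$ be an irreducible submodule of it, and let $V$ be the real span of a $\Pi$-invariant complement of $U$ in $\Q\otimes L$. The point group of $\Delta/\Nu$ is the image of $\Pi$ in ${\rm GL}(U)$. This image is abelian and irreducible, and so it spans a field over which $U$ has dimension one. Hence it is cyclic, and its order is 1 or $p$ by hypothesis. Accordingly $\dim U$ is 1 or $p-1$.
\end{proof}

For the rest of this section, $\Gamma$ acts on $E^d$ through a homomorphism onto a basic space group $\Delta$, and $\Gamma_x$ is the stabilizer of a point $x$ of $E^d$. Note that $h(\Gamma_x)=h(\Gamma)-d$.

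\begin{lemma}
If $d=1$, there are points $x,y$ of $E^1$ such that
$$P_\Gamma\leq P_{\Gamma_x}+tP_{\Gamma_y}.$$
If $p=3$ and $d=2$, there are points $x,y,z,w$ of $E^2$ such that
$$P_\Gamma\leq P_{\Gamma_x}+tP_{\Gamma_y}+t^2(P_{\Gamma_z}+P_{\Gamma_w}).$$
\end{lemma}
\begin{proof}
Suppose $\Delta$ permutes the cells of a polyhedral decomposition of $E^d$. The stabilizer $\Gamma_\sigma$ of a cell $\sigma$ is the stabilizer of its barycenter. The orientation character of $\Gamma_\sigma$ on $\sigma$ is trivial modulo $p$, since the point group of $\Delta$ is a $p$-group. As $E^d$ is contractible, the spectral sequence of \cite[\S VII.7]{B} gives
$$P_\Gamma\leq\sum_\sigma t^{\dim\sigma}P_{\Gamma_\sigma},$$
where $\sigma$ runs over representatives of the orbits of cells.

Let $d=1$. Take as vertices the points of one orbit, chosen to contain the fixed point of a reflection if $\Delta$ has reflections. This orbit is a translate of the lattice of $\Delta$, and so there is one orbit of vertices and one orbit of edges.

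Let $p=3$ and $d=2$. The orbit of a center of rotation is a translate of the hexagonal lattice of $\Delta$. It is the vertex set of an invariant tessellation by equilateral triangles. There is one orbit of vertices, one of edges, and two of triangles.
\end{proof}

For $p\geq5$ we count cells homologically. The calculation in the next lemma is of the kind made by Davis and L\"uck \cite{D-L}.

\begin{lemma}
Let $p\geq5$ and $d=p-1$. Let $T$ be the quotient of $E^d$ by the translations of $\Delta$, and let $S$ be the fixed set in $T$ of the point group $G\cong C_p$. Then $|S|=p$ and
$$\dim H^*(T/G,S)\leq 2^{p-1}-p.$$
\end{lemma}
\begin{proof}
If $A$ generates $G$, then $|S|=\det(I-A)=p$. The lattice $L$ of $\Delta$ is a projective module of rank one over $\Z[e^{2\pi i/p}]$. Hence $L/pL$ and its dual $H^1(T)$ are isomorphic to the augmentation ideal $J$ of $\F_p[G]$, and $H^j(T)\cong\Lambda^jJ$. For $0<j<p$ we have an exact sequence
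$$0\to\Lambda^jJ\to\Lambda^j\F_p[G]\to\Lambda^{j-1}J\to0$$
whose middle term is free, since $G$ permutes its $j$-element subsets freely. By induction, $\Lambda^jJ$ is the direct sum of a free module, say of rank $f_j$, with $\F_p$ if $j$ is even and with $J$ if $j$ is odd.

Consider the spectral sequence $E_2^{s,j}=H^s(G;\Lambda^jJ)$ converging to the equivariant cohomology $H^*_G(T)$. For $0\leq j<p$, the term $E_2^{s,j}$ has dimension $f_j+1$ if $s=0$ and dimension 1 if $s>0$. Multiplication by a generator $v$ of $H^2(G)$ maps $E_2^{s,j}$ onto $E_2^{s+2,j}$, bijectively if $s>0$.

The group $G$ acts freely on $T-S$, and so $H^i_G(T,S)=H^i(T/G,S)$, which is zero for $i\geq p$. Hence the restriction
$$\rho_i:H^i_G(T)\to H^i_G(S)\cong\F_p^{\,p}$$
is bijective for $i\geq p$. In each of these total degrees $E_2$ also has dimension $p$, and so no nonzero differential starts there. A nonzero differential on the first page that has one would remain nonzero after multiplication by every power of $v$, because its target has $s>0$. Therefore the spectral sequence degenerates.

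Let $0\leq i<p$. Then $H^i_G(T)$ has dimension $f_i+i+1$. Multiplication by $v^p$ has rank $i+1$ on the associated graded space, and so it has rank at least $i+1$ on $H^i_G(T)$. It annihilates $\ker\rho_i$, since $\rho_{i+2p}$ is injective. Thus $\ker\rho_i$ has dimension at most $f_i$, and ${\rm coker}\,\rho_i$ has dimension at most $p-i-1$. With $f=\sum f_i$, the exact sequence of the pair gives
$$p+\dim H^*(T/G,S)\leq f+p(p+1)/2.$$
If $p=5$, then $5f=16-3-2\cdot4$, and so the right side is 16. If $p\geq7$, then $f\leq 2^{p-1}/7$ and $p(p+1)/2\leq 2^{p-2}$. In both cases the right side is at most $2^{p-1}$.
\end{proof}

\begin{lemma}
Suppose $\Gamma$ is a torsion-free space group whose point group is a $p$-group. If $b(\Gamma_x)\leq\beta$ for every $x\in E^d$, then $b(\Gamma)\leq 2^d\beta$.
\end{lemma}
\begin{proof}
By Lemma 5, we may assume that $p\geq5$ and $d=p-1$. Let $\Nu$ be the kernel of $\Gamma\to\Delta$. It is the stabilizer of a generic point, and so $b(\Nu)\leq\beta$.

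Let $\Tau$ be the translation subgroup of $\Gamma$. Conjugation gives an action of $\Gamma$ on the spectral sequence
$$H^s\big(\Nu/(\Nu\cap\Tau);H^j(\Nu\cap\Tau)\big)\Longrightarrow H^{s+j}(\Nu).$$
The group $\Tau$ acts trivially on both $\Nu\cap\Tau$ and $\Nu/(\Nu\cap\Tau)$. Hence $\Gamma$ acts on the left side through the $p$-group $\Gamma/\Tau$. Therefore all composition factors of the $\Delta$-module $H^*(\Nu)$ are trivial.

Let $T,G,S$ be as in Lemma 6, and let $\Sigma$ be the preimage of $S$ in $E^d$. Then $\Sigma$ consists of $p$ orbits, and $\Delta$ acts freely on its complement. Choose an invariant triangulation of $E^d$ in which the points of $\Sigma$ are vertices. The relative chain complex $C_*=C_*(E^d,\Sigma;\F_p)$ is free over $\F_p[\Delta]$. Hence there is a spectral sequence
$$H^s\big({\rm Hom}_\Delta(C_*,H^j(\Nu))\big)\Longrightarrow H_\Gamma^{s+j}(E^d,\Sigma).$$
The complex ${\rm Hom}_\Delta(C_*,\F_p)$ computes $H^*(T/G,S)$. By taking a composition series of $H^*(\Nu)$ and using Lemma 6, we get
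$$\dim H^*_\Gamma(E^d,\Sigma)\leq(2^{p-1}-p)\beta.$$
Moreover $\dim H^*_\Gamma(\Sigma)\leq p\beta$ and $H^*_\Gamma(E^d)=H^*(\Gamma)$. The exact sequence of the pair completes the proof.
\end{proof}

\section{Flat Manifolds with Admissible Holonomy}

\begin{theorem}
Let $M$ be a closed flat $n$-manifold, and let $K$ be a field of characteristic $p>0$. If the Sylow $p$-subgroups of the holonomy group of $M$ are admissible, then
$$\sum_{i=0}^n\dim H^i(M;K)\leq 2^n.$$
If moreover $p=2$, then $\dim H^i(M;K)\leq\binom ni$ for every $i$.
\end{theorem}
\begin{proof}
We may take $K=\F_p$. Let $M=E^n/\Gamma$, so that $H^*(M)=H^*(\Gamma)$. By Part (1) of Lemma 1, we may replace $\Gamma$ by the preimage of a Sylow $p$-subgroup of its point group. It therefore suffices to prove the following statement.

\smallskip
{\it If $\Gamma$ is a torsion-free $n$-dimensional space group and $\rho:\Gamma\to G$ is a homomorphism to an admissible $p$-group whose kernel consists of translations, then $b(\Gamma)\leq 2^n$, and $P_\Gamma\leq(1+t)^n$ if $p=2$.}
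\smallskip

We use induction on $n$, and for fixed $n$, on $|G|$. The case $n=0$ is trivial, so let $n>0$. Subgroups of admissible groups are admissible, and so we may assume that $\rho$ is onto. Then the point group $\Pi$ of $\Gamma$ is a quotient of $G$.

Suppose $G$ maps onto $C_{p^2}$ or $D_8$. The statement holds by induction for the preimage in $\Gamma$ of every proper subgroup of $G$. Hence it holds for $\Gamma$, by Lemma 2 if $p=2$ and by Lemma 3 if $p$ is odd.

Suppose $G$ has no such quotient. Then $[G,G]$ is cyclic, and so $[\Pi,\Pi]$ is generated by one element $A$. Choose $a+A\in\Gamma$. If $A$ fixed no nonzero vector, then $a+A$ would be a nonidentity element fixing the point $(I-A)^{-1}a$, whereas $\Gamma$ acts freely. Thus $[\Pi,\Pi]$ fixes a nonzero vector. By Lemma 4, the group $\Gamma$ acts through a basic space group on some quotient $E^n/V$ of dimension $d\geq1$.

The stabilizer of a coset $V+x$ is a torsion-free space group of dimension $n-d$. Its elements in $\ker\rho$ act on $V+x$ as translations. Hence the statement holds for every such stabilizer by induction. Now $b(\Gamma)\leq 2^d2^{n-d}$ by Lemma 7. If $p=2$, then $d=1$, and $P_\Gamma\leq(1+t)(1+t)^{n-1}$ by Lemma 5.
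\end{proof}

\section{Arbitrary Holonomy}

We now apply the same two reductions to a base orbifold, with no assumption on the fibers. In the next theorem, $\preceq$ denotes one of two relations between polynomials: inequality of their values at a fixed $t\in(0,1]$, or, if $p=2$, coefficientwise inequality.

\begin{theorem}
Suppose $\Gamma$ acts on $E^m$ through a homomorphism onto a space group, and let $\rho:\Gamma\to G$ be a homomorphism whose kernel acts by translations. Assume one of the following:
\begin{enumerate}
\item $p=2$, and $G$ is a finite $2$-group each of whose subgroups is elementary abelian or maps onto $C_4$ or $D_8$;
\item $p=3$, and $G$ is a finite elementary abelian $3$-group;
\item $G$ is trivial.
\end{enumerate}
Let $Q$ be a polynomial such that $P_\Lambda\preceq Q$ for every subgroup $\Lambda$ of $\Gamma$ with $h(\Lambda)=h(\Gamma)-m$. Then $P_\Gamma\preceq(1+t)^mQ$.
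\end{theorem}
\begin{proof}
We use induction on $m$, and then on $|G|$. If $m=0$, take $\Lambda=\Gamma$. Let $m>0$. We may assume that $\rho$ is onto. If $G$ is not elementary abelian, then $p=2$ and $G$ maps onto $C_4$ or $D_8$. The conclusion then follows from Lemma 2 and induction.

Suppose $G$ is elementary abelian. Then so is the point group of the action. By Lemma 4, the group $\Gamma$ acts through a basic space group on some quotient $E^m/V$ of dimension $d$. Here $d=1$, or else $p=3$ and $d=2$. The stabilizer $\Gamma_x$ of a coset $V+x$ acts on that coset through a space group of dimension $m-d$, with $\Gamma_x\cap\ker\rho$ acting by translations. Moreover $h(\Gamma_x)-(m-d)=h(\Gamma)-m$. Hence $P_{\Gamma_x}\preceq(1+t)^{m-d}Q$ by induction. The conclusion follows from Lemma 5, since the value of $1+t+2t^2$ is at most that of $(1+t)^2$ for $0<t\leq1$.
\end{proof}

Condition (1) holds for every direct product of abelian and dihedral 2-groups. Indeed, a subgroup that is not elementary abelian has an image in some factor that is not elementary abelian. This image is abelian of exponent at least 4 or nonabelian dihedral, and so it maps onto $C_4$ or $D_8$.

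Actions as in Theorem 2 arise in a standard way. Let $\Gamma_0$ be a normal subgroup of finite index in $\Gamma$ whose abelianization has rank $m>0$. Factoring out the kernel of the natural map $\Gamma_0\to\Z^m$ gives an extension of the finite group $\Gamma/\Gamma_0$ with kernel $\Z^m$. This extension splits once $\Z^m$ is enlarged to ${\mathbb R}^m$. Thus, for an invariant inner product, $\Gamma$ acts on $E^m$ through a space group, with $\Gamma_0$ acting by translations. Such a subgroup $\Gamma_0$ exists whenever $\Gamma$ is nontrivial, since $\Gamma$ has a normal poly-$\Z$ subgroup of finite index.

By Gromov \cite{G0} and Ruh \cite{Ru}, an almost flat manifold is an infranilmanifold. In particular it is aspherical, and its fundamental group has a maximal nilpotent normal subgroup of finite index. The quotient is its holonomy group.

\begin{corollary}
Let $M$ be a closed almost flat $n$-manifold. If a Sylow $2$-subgroup of its holonomy group embeds in a direct product of abelian and dihedral $2$-groups, then $\dim H^i(M;\F_2)\leq\binom ni$ for every $i$.
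\end{corollary}
\begin{proof}
By Lemma 1, it suffices to show that $P_\Gamma\leq(1+t)^{h(\Gamma)}$ whenever $\Gamma$ has a homomorphism $\rho$, with nilpotent kernel, to a group $G$ satisfying Condition (1). This property passes to subgroups of $\Gamma$. If $\Gamma$ is nontrivial, then $\Gamma_0=\ker\rho$ has infinite abelianization. Apply Theorem 2 to the action just described, and use induction on $h(\Gamma)$.
\end{proof}

We need two facts about finite $p$-subgroups of ${\rm GL}(m,\Q)$, for which see Serre \cite[\S 1]{S2}. Their largest order is $p^\mu$, where
$$\mu=\sum_{j\geq0}\left\lfloor\frac{m}{p^j(p-1)}\right\rfloor$$
is Minkowski's exponent, and each of them is conjugate into any given one of order $p^\mu$.

\begin{lemma}
Every finite $p$-subgroup $\Pi$ of ${\rm GL}(m,\Q)$ has a subgroup $G$ of index at most $p^{m/2}$ that satisfies one of the three conditions of Theorem 2.
\end{lemma}
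\begin{proof}
If $p\geq5$, then $\mu\leq mp/(p-1)^2\leq m/2$, and we take $G$ to be trivial.

Let $p$ be 2 or 3, let $k=\lfloor m/2\rfloor$, and let $S$ be a Sylow $p$-subgroup of the symmetric group of degree $k$. Then $|S|\leq p^k$. Both $D_8$ and $C_3$ embed in ${\rm GL}(2,\Q)$. Hence ${\rm GL}(m,\Q)$ contains $(D_8^k\times C_2^{m-2k})\rtimes S$ if $p=2$, and $C_3^k\rtimes S$ if $p=3$. This group has order $p^\mu$, and so we may assume that it contains $\Pi$. Take $G$ to be the kernel of the projection from $\Pi$ to $S$.
\end{proof}

\begin{theorem}
Let $M$ be a closed aspherical $n$-manifold with virtually polycyclic fundamental group, for instance a closed flat or almost flat manifold. Then for every field $K$,
$$\sum_{i=0}^n\dim H^i(M;K)\leq 2^{3n/2}.$$
\end{theorem}
\begin{proof}
By the universal coefficient theorem, we may take $K=\F_p$. We first show, by induction on $n=h(\Gamma)$, that every torsion-free virtually polycyclic group $\Gamma$ satisfies
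$$P_\Gamma(1/3)\leq(8/3)^{n/2}.\eqno{(*)}$$
This is clear for $n=0$. If $n>0$, then $\Gamma$ acts on some $E^m$, with $m>0$, through a space group with point group $\Pi$. By Part (1) of Lemma 1, we may assume that $\Pi$ is a $p$-group. Let $G$ be the subgroup of $\Pi$ given by Lemma 8, and let $\Gamma_1$ be its preimage in $\Gamma$.

There is a chain of at most $m/2$ steps from $\Gamma_1$ to $\Gamma$ in which each group is normal of index $p$ in the next. By Part (2) of Lemma 1,
$$P_\Gamma(1/3)\leq(3/2)^{m/2}P_{\Gamma_1}(1/3).$$
By the induction hypothesis, Theorem 2 applies to $\Gamma_1$ with $t=1/3$ and $Q$ the constant $(8/3)^{(n-m)/2}$. Hence
$$P_{\Gamma_1}(1/3)\leq(4/3)^m(8/3)^{(n-m)/2}.$$
As $(3/2)(4/3)^2=8/3$, this proves $(*)$.

Now let $\Gamma=\pi_1(M)$, so that $h(\Gamma)=n$. If $p$ is odd, we may assume that $M$ is orientable by Part (1) of Lemma 1. Then $b_i(\Gamma)=b_{n-i}(\Gamma)$ by Poincar\'e duality, and so
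$$b(\Gamma)\leq2\sum_{i\leq n/2}b_i(\Gamma)\leq2\cdot3^{n/2}P_\Gamma(1/3)\leq2\cdot8^{n/2}.$$
The factor 2 is removed by the usual tensor power argument. Applying the last inequality to the cartesian power $M^k$ gives $b(\Gamma)^k\leq2\cdot8^{kn/2}$ by the K\"unneth theorem. Take $k$th roots and let $k\to\infty$.
\end{proof}

\section{Examples of Admissible Groups}

A 2-group is {\it quaternion-free} if $Q_8$ is not a quotient of any of its subgroups. Abelian and dihedral 2-groups are quaternion-free.

\begin{lemma}
Let $G_1,\ldots,G_k$ be finite quaternion-free $2$-groups, and let $E$ be a finite $2$-group with cyclic commutator subgroup. Then $G_1\times\cdots\times G_k\times E$ is admissible.
\end{lemma}
\begin{proof}
Let $H$ be a subgroup of the product. If its image in every $G_i$ is elementary abelian, then $[H,H]\subseteq[E,E]$, and so $[H,H]$ is cyclic.

Otherwise, let $X$ be a quotient of least order of one of these images that is not elementary abelian. Every nontrivial normal subgroup of $X$ contains the Frattini subgroup. Hence the Frattini subgroup has order 2, and the center is cyclic of order at most 4. Therefore $X$ is $C_4$, an extraspecial group, or the central product of $C_4$ with an extraspecial group. An extraspecial 2-group is a central product of copies of $D_8$ and $Q_8$, and we have $D_8\circ D_8\cong Q_8\circ Q_8$ and $C_4\circ D_8\cong C_4\circ Q_8$. As $X$ is quaternion-free, $X$ is $C_4$ or $D_8$.
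\end{proof}

\begin{corollary}
Let $\Pi_1,\ldots,\Pi_k$ be finite groups, each of which is abelian, dihedral, a symmetric group of degree at most $7$, or ${\rm PSL}(2,q)$ for a prime power $q$. Let $\Pi_0$ be a finite group all of whose Sylow subgroups have cyclic commutator subgroup. If the holonomy group of a closed flat $n$-manifold $M$ embeds in $\Pi_0\times\Pi_1\times\cdots\times\Pi_k$, then the Betti numbers of $M$ over any field have sum at most $2^n$.
\end{corollary}
\begin{proof}
For $i\geq1$, the Sylow subgroups of $\Pi_i$ of odd order are abelian, and its Sylow 2-subgroups are direct products of abelian and dihedral groups. Hence every Sylow subgroup of the product is admissible, by Lemma 9 for $p=2$, and because its commutator subgroup is cyclic for odd $p$. Theorem 1 now covers all fields of positive characteristic. The rational Betti numbers are at most those modulo 2.
\end{proof}

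For example, $\Pi_0$ may be a metacyclic group, an extraspecial group, or ${\rm SL}(2,q)$. The bounds of Theorem 1 are attained by the torus. For $p=2$ they are also attained by all real Bott manifolds, whose holonomy groups can have order as large as $2^{n-1}$; see Kamishima and Masuda \cite{K-M}.

Finally, we indicate where the method stops. The inequality of Lemma 2 holds for the double covers of any finite complex, but a quotient $Q_8$ cannot take the place of $C_4$ or $D_8$. The Betti numbers modulo 2 of $S^3/Q_8$ are $1,2,2,1$, while those of each of its connected double covers are $1,1,1,1$. A $p$-group with noncyclic commutator subgroup and no quotient $C_{p^2}$ or $D_8$ is therefore not covered by either of our reductions. The Sylow 2-subgroup of ${\rm PSU}(3,4)$ is an example. For holonomy groups with such a subgroup, Theorem 3 applies, but the bound $2^n$ is not proved here.

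\begin{thebibliography}{99}

\bibitem{A} U. Abresch, Lower curvature bounds, Toponogov's theorem, and bounded topology II, {\it Ann. Sci. \'Ecole Norm. Sup.} 20 (1987), 475--502.

\bibitem{B} K. S. Brown, {\it Cohomology of Groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem{D-L} J. F. Davis and W. L\"uck, The topological K-theory of certain crystallographic groups, arXiv:1004.2660.

\bibitem{G0} M. Gromov, Almost flat manifolds, {\it J. Differential Geom.} 13 (1978), 231--241.

\bibitem{G} M. Gromov, Curvature, diameter and Betti numbers, {\it Comment. Math. Helv.} 56 (1981), 179--195.

\bibitem{G-T} R. M. Guralnick and P. H. Tiep, Sectional rank and cohomology, arXiv:1807.07233.

\bibitem{K-M} Y. Kamishima and M. Masuda, Cohomological rigidity of real Bott manifolds, {\it Algebr. Geom. Topol.} 9 (2009), 2479--2502.

\bibitem{K-S} G. Kapon and R. Slutsky, Betti numbers of negatively curved orbifolds with coefficients in arbitrary fields, arXiv:2602.08595.

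\bibitem{R-T} J. G. Ratcliffe and S. T. Tschantz, Fibered orbifolds and crystallographic groups, {\it Algebr. Geom. Topol.} 10 (2010), 1627--1664.

\bibitem{Ru} E. A. Ruh, Almost flat manifolds, {\it J. Differential Geom.} 17 (1982), 1--14.

\bibitem{S1} J.-P. Serre, Sur la dimension cohomologique des groupes profinis, {\it Topology} 3 (1965), 413--420.

\bibitem{S2} J.-P. Serre, Bounds for the orders of the finite subgroups of $G(k)$, in {\it Group Representation Theory}, EPFL Press, Lausanne, 2007, 405--450.

\bibitem{Sy} P. Symonds, Rank, coclass and cohomology, arXiv:1902.02888.

\end{thebibliography}

\end{document}
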